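\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{Theo}{Theorem}
\newtheorem{Lemm}{Lemma}[section]
\newenvironment{Demo}[1]{\par\noindent{\bf Proof#1.~}}{\hfill$\square$\par\bigskip}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\norm}[1]{\Vert#1\Vert}

\begin{document}
\title{\bf\Large Inverse source and coefficient problems for time-fractional equations of arbitrary order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the determination of a source or a coefficient in a time-fractional equation from one solution, measured at one intermediate time and on an arbitrarily small subdomain or part of the boundary. We prove Lipschitz stability for every order in $(0,2)$, including multi-term and distributed orders, for elliptic operators with time-dependent coefficients. The Bukhgeim--Klibanov method had been carried out for this problem only for special orders. Our main tool is a global Carleman estimate whose weight is nonincreasing in time.
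\end{abstract}

\section{Introduction}
This paper deals with the recovery of a source term, or of a coefficient, in a time-fractional equation. Let $\Omega\subset\R^d$, $d\ge1$, be a bounded connected open set with $\mathcal C^\infty$ boundary and outward unit normal $\nu$, and let $T>0$. We consider the problem
\begin{equation}\label{eq}
\begin{array}{ll}
Pu:=g(\p_t)u+Au=R(x,t)f(x) & \textrm{in } Q:=\Omega\times(0,T),\\
u=0 & \textrm{on } \p\Omega\times(0,T),\\
u=0 & \textrm{for } t<0.
\end{array}
\end{equation}
Here $u$ takes values in $\C^N$, $f$ takes values in $\C^n$, $R$ is an $N\times n$ matrix, and $P$ acts on each component. The main case is $N=n=1$.

The time operator is given by
\begin{equation}\label{g}
g(\lambda)=\int_{(0,\alpha]}\lambda^\beta\,d\mu(\beta),\qquad \re\lambda>0,
\end{equation}
where $\mu$ is a nonzero finite positive measure and $\alpha<2$. Since $\alpha$ is only an upper bound for the orders, we may and do assume $1<\alpha<2$. For a symbol $k$ holomorphic in $\{\re\lambda>0\}$, we write $k(\p_t)$ for the convolution with the distribution supported in $[0,\infty)$ whose Laplace transform is $k$. Functions on $(0,T)$ are always extended by zero to $t<0$. If $\mu$ is the Dirac mass at $\beta\in(0,2)$, then $g(\p_t)=\p_t^\beta$ is the Caputo derivative with zero initial data. Other measures give multi-term and distributed-order equations.

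The spatial operator is
$$
A=-\sum_{i,j=1}^d a_{ij}(x,t)\p_i\p_j+b(x,t)\cdot\nabla+c(x,t),
$$
where the matrix $a=(a_{ij})$ is real and symmetric. We put $D=t\p_t$ and assume that, for some $M\ge1$,
\begin{equation}\label{coef}
\begin{array}{c}
a\xi\cdot\xi\ge M^{-1}|\xi|^2,\qquad \norm{a(\cdot,t)}_{\mathcal C^2(\overline\Omega)}+|\p_ta|\le M,\\[2pt]
|D^ka|+|D^kb|+|D^kc|\le M,\qquad 0\le k\le4.
\end{array}
\end{equation}
For $0<T'\le T$ we introduce the Hilbert space
$$
\HH(T')=\{w\in L^2(0,T';H^2\cap H^1_0(\Omega)):\ g(\p_t)w\in L^2(-\infty,T';L^2(\Omega))\}
$$
with its graph norm, and we write $\HH=\HH(T)$. The condition on $g(\p_t)w$ across $t=0$ encodes the zero initial data. The direct problem is settled by the following result, which is of a standard type (see \cite{KRY}). We prove it in \S\ref{sec-set}.

\begin{Lemm}\label{L-direct}
The map $P:\HH(T')\to L^2(\Omega\times(0,T'))$ is an isomorphism. Moreover, if $k\le4$, $Pw=F$ and $D^jF\in L^2(\Omega\times(0,T'))$ for $j\le k$, then $D^jw\in\HH(T')$ for $j\le k$, and
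$$
\sum_{j\le k}\norm{D^jw}_{\HH(T')}\le C\sum_{j\le k}\norm{D^jF}_{L^2(\Omega\times(0,T'))},
$$
with $C$ independent of $T'\le T$.
\end{Lemm}

Equations of this form describe anomalous diffusion in heterogeneous media and waves in viscoelastic materials (see \cite{MK,JR}). Our purpose is to determine $f$, and then the coefficients of $A$, from partial measurements of a single solution.

\subsection{Inverse problem}
Let $\omega\subset\Omega$ be open and let $S\subset\p\Omega$ be relatively open. We only require that one of these two sets be nonempty. Given $\theta\in(0,T)$, we want to find $f$ from
$$
u(\cdot,\theta),\qquad u|_{\omega\times(0,T)},\qquad \p_\nu u|_{S\times(0,T)}.
$$

For equations of integer order, such problems are solved by the method of Bukhgeim and Klibanov \cite{BK}. The unknown is put into the source term, and the equation is differentiated in time. The unknown is then read off the equation at one instant, and the remaining terms are absorbed by means of a Carleman estimate. In this way Imanuvilov and Yamamoto \cite{IY} proved Lipschitz stability for $g(\p_t)=\p_t$. We follow the form of the method used by Bellassoued, Cristofol and Soccorsi \cite{BCS} for Maxwell's system. It combines a global Carleman estimate, which has a small remainder coming from the final time, with a rank condition on the matrix multiplying the unknowns.

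The extension of the method to a general fractional order is a known open problem; we refer to the surveys \cite{LY,LLY}. Xu, Cheng and Yamamoto \cite{XCY} obtained a Carleman estimate for the order $1/2$, by converting the equation into one of first order in time and fourth order in space. This reduction gave stability results in one dimension (Yamamoto and Zhang \cite{YZ}, Ren and Xu \cite{RX}, Kawamoto \cite{Ka}), and later in every dimension (Huang and Kawamoto \cite{HK}). Huang, Li and Yamamoto \cite{HLY} treated certain small or rational orders in the presence of a first order time derivative. Lin and Nakamura \cite{LN1,LN2} proved Carleman estimates for general orders and deduced unique continuation for the homogeneous equation.

The results on the inverse problem that hold for general orders rest on additional structure. Jiang, Li, Liu and Yamamoto \cite{JLLY} take $R$ independent of $x$. Miller and Yamamoto \cite{MY} prove uniqueness for a coefficient by transforming an autonomous equation into a wave equation. With the data $u(\cdot,\theta)$ alone, there are generic results \cite{SY} and results under monotonicity assumptions \cite{JK}. These data alone do not suffice in general, even for $g(\p_t)=\p_t$ (see Isakov \cite{Is}).

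The difficulty is the memory of the equation. The classical weight $e^{s\varphi}$ has a strict maximum at $t=\theta$, and this maximum provides the small factor needed for absorption. But a weight that increases in time multiplies the kernel of $\p_t^\beta$ by $e^{s(\varphi(t)-\varphi(t'))}$ with $t'<t$, which is exponentially large. Our argument avoids this in two steps.
\begin{itemize}
\item We use a weight that is constant in time until after $\theta$, and then decreases. Time-decreasing weights already occur in \cite{HLY,LN1}. We prove a global Carleman estimate with this weight for all the operators (\ref{g}), starting from an elliptic estimate with a complex parameter.
\item We obtain the small factor without a maximum at $\theta$. The Carleman estimate gains $s^{3/2}$, whereas each application of $D$ to the equation costs only $s^{1/2}$. Three differentiations are enough to make $g(\p_t)u(\cdot,\theta)$ small compared with $f$.
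\end{itemize}

\subsection{Notations and statement of the main results}
To allow several unknown functions, we fix a nonempty finite set of times $\Theta\subset(0,T)$. We assume that
\begin{equation}\label{R1}
\sum_{k\le4}\norm{D^kR}_{L^2(0,T;L^\infty(\Omega))}\le M
\end{equation}
and that, for some $r>0$,
\begin{equation}\label{R2}
\sum_{\theta\in\Theta}|R(x,\theta)\xi|^2\ge r^2|\xi|^2,\qquad \xi\in\C^n,\quad\textrm{a.e. }x\in\Omega.
\end{equation}
When $N=n=1$ and $\Theta=\{\theta\}$, this is the usual condition $|R(\cdot,\theta)|\ge r$. We set
$$
\MM(u)=\sum_{\theta\in\Theta}\norm{u(\cdot,\theta)}_{H^2(\Omega)}+\norm{u}_{L^2(\omega\times(0,T))}+\norm{\p_\nu u}_{L^2(S\times(0,T))},
$$
$$
\NN(u)=\sum_{k\le4}\norm{D^ku}_{L^2(0,T;H^2(\Omega))},
$$
and note that $\MM(u)\le C\NN(u)$. Our main result is the following.

\begin{Theo}\label{T1}
Assume (\ref{coef}), (\ref{R1}) and (\ref{R2}). There is $C>0$, depending only on $\Omega$, $\omega$, $S$, $T$, $\Theta$, $\alpha$, $\mu$, $M$, $r$, $N$ and $n$, such that for every $f\in L^2(\Omega)$ the solution $u\in\HH$ of (\ref{eq}) satisfies
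$$
C^{-1}\MM(u)\le\norm{f}_{L^2(\Omega)}\le C\MM(u).
$$
\end{Theo}

There is also a local version, with no boundary condition outside $S$.

\begin{Theo}\label{T2}
Assume (\ref{coef}), (\ref{R1}) and (\ref{R2}), and let $\Omega'\Subset\Omega$. There are $C>0$ and $\kappa\in(0,1)$ with the following property. Let $f\in L^2(\Omega)$, and let $u$ satisfy $\NN(u)<\infty$, $g(\p_t)u\in L^2(-\infty,T;L^2(\Omega))$, $Pu=Rf$ in $Q$, and $u=0$ on $S\times(0,T)$. Then
$$
\norm{f}_{L^2(\Omega')}\le C\MM(u)^\kappa\NN(u)^{1-\kappa}.
$$
\end{Theo}

We turn to coefficients. Let $N=n=1$ and $V\in H^2(\Omega)$. For $q\in L^\infty(\Omega)$, let $U_q$ be the solution of
\begin{equation}\label{Uq}
g(\p_t)(U_q-V)+AU_q+qU_q=0\ \textrm{ in }Q,\qquad U_q-V\in\HH.
\end{equation}
Thus $V$ prescribes both the initial and the boundary values.

\begin{Theo}\label{T3}
Assume (\ref{coef}), $d\le3$ and $\norm{V}_{H^2(\Omega)}\le M$, and let $\Theta=\{\theta\}$. There is $C>0$ such that
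$$
\norm{q_1-q_2}_{L^2(\Omega)}\le C\MM(U_{q_1}-U_{q_2})
$$
whenever $\norm{q_i}_{L^\infty(\Omega)}\le M$, $i=1,2$, and $|U_{q_2}(\cdot,\theta)|\ge r$ in $\Omega$. If $|V|\ge2r$ in $\Omega$, there is $\theta_0>0$ such that the last condition holds for all $\theta\le\theta_0$ and all $q_2$ with $\norm{q_2}_{L^\infty(\Omega)}\le M$.
\end{Theo}

Other coefficients are handled in the same way. Suppose that $U_1$ and $U_2$ solve the equations with spatial operators $A$ and $A+\sum_{j\le n}f_j(x)B_j$, with the same data, where the $B_j$ are known operators of order at most two. Then $U_1-U_2$ solves (\ref{eq}) with $R=(B_1U_2,\dots,B_nU_2)$. Hence Theorem \ref{T1} gives Lipschitz stability for the $f_j$, in the principal part as well, as soon as this matrix obeys (\ref{R1}) and (\ref{R2}).

Notice that Theorem \ref{T1} does not extend to the order $2$. Indeed, take $P=\p_t^2-\p_x^2$ on $\Omega=(0,\pi)$, $R=1$, $\Theta=\{2\pi\}$ and $f=\sin kx$. Then $u=k^{-2}(1-\cos kt)\sin kx$ and $\MM(u)=O(1/k)$. We also point out that our results require known initial data and $0<\theta<T$.

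Section 2 establishes the Carleman estimate, and Section 3 contains the proofs of Theorems \ref{T1}--\ref{T3}.

\section{Carleman estimate for time-fractional operators}
\subsection{The settings}\label{sec-set}
Let $\mathcal Z$ be the closed sector $\{|\arg z|\le\alpha\pi/2\}$, and put $c_\alpha=\cos(\alpha\pi/4)>0$. If $0\le\arg\lambda\le\pi/2$, the numbers $\lambda^\beta$, $\beta\le\alpha$, and the numbers $y\ge0$ lie in the convex sector $\{0\le\arg z\le\alpha\pi/2\}$. Projecting on its bisector, and arguing symmetrically for $\im\lambda\le0$, we get
\begin{equation}\label{sector}
g(\lambda)\in\mathcal Z,\qquad |g(\lambda)+y|\ge c_\alpha\big(g(|\lambda|)+y\big),\qquad \re\lambda\ge0,\ y\ge0.
\end{equation}
We shall need the symbols
$$
g_i(\lambda)=\int_{(0,\alpha]}\beta^i\lambda^\beta d\mu(\beta),\qquad g_\flat(\lambda)=\int_{[1,\alpha]}\beta\lambda^{\beta-1}d\mu(\beta).
$$
For $1\le\beta\le\alpha$ and $y\ge1$ we have $|\lambda|^{\beta-1}\le y^{-1/\alpha}(|\lambda|^\beta+y)$, as is seen by comparing $|\lambda|^\beta$ with $y$. Therefore (\ref{sector}) yields
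\begin{equation}\label{symb}
|g_i(\lambda)|\le C|g(\lambda)|,\qquad |g_\flat(\lambda)|\le Cy^{-1/\alpha}|g(\lambda)+y|,\qquad i\le4,\ y\ge1.
\end{equation}
The next lemma turns bounds on symbols into weighted estimates.

\begin{Lemm}\label{L-causal}
Let $k$ be bounded and holomorphic in $\{\re\lambda>0\}$, let $E$ be a Hilbert space, and let $m\ge0$ be bounded and nonincreasing on $(0,T)$. Then
$$
\norm{m\,k(\p_t)w}_{L^2(0,T;E)}\le\sup|k|\ \norm{mw}_{L^2(0,T;E)}.
$$
\end{Lemm}
\begin{Demo}{}
By the Paley--Wiener theorem, $k(\p_t)$ acts on $L^2(0,\infty;E)$ with norm at most $\sup|k|$. The restriction of $k(\p_t)w$ to $(0,t')$ depends only on that of $w$. This proves the claim when $m$ is the indicator function of $(0,t')$. In general $m^2$ is an integral of such indicator functions against a positive measure.
\end{Demo}

In particular, $g_i(\p_t)w$ is controlled by $g(\p_t)w$. Applying the lemma to the symbol $1/g(\lambda+1/\delta)$ and to the function $e^{-t/\delta}g(\p_t)w$, we also get
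\begin{equation}\label{small}
\norm{w}_{L^2(\Omega\times(0,\delta))}\le\varepsilon(\delta)\norm{w}_{\HH(\delta)},\qquad \varepsilon(\delta):=\frac{C}{g(1/\delta)}\to0\ \textrm{ as }\delta\to0.
\end{equation}
Next, $D\p_t^\beta=\p_t^\beta(D-\beta)$ on distributions supported in $[0,\infty)$. Let $A_i$ be the operator obtained by applying $D^i$ to the coefficients of $A$. Then
\begin{equation}\label{comm}
PD^kw=D^kPw-\sum_{j<k}\binom kj\Big((-1)^{k-j}g_{k-j}(\p_t)+A_{k-j}\Big)D^jw.
\end{equation}
For fixed $\tau\in[0,T]$ we write $L_\tau=\dive(a(\cdot,\tau)\nabla)$.

\medskip
\begin{Demo}{ of Lemma \ref{L-direct}}
Expand in the Dirichlet eigenfunctions of $L_\tau$. By (\ref{sector}), Lemma \ref{L-causal} and elliptic regularity, $g(\p_t)-L_\tau$ is an isomorphism from $\HH(T')$ onto $L^2(\Omega\times(0,T'))$, uniformly in $\tau$ and $T'$. By (\ref{coef}), (\ref{small}) and interpolation,
$$
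\norm{(A+L_0)w}_{L^2(\Omega\times(0,\delta))}\le C\big(\delta+\varepsilon(\delta)^{1/2}\big)\norm{w}_{\HH(\delta)}.
$$
Hence $P$ is an isomorphism on $(0,\delta)$ for small $\delta$. The same holds, with the same $\delta$, after a translation of the coefficients in time.

Suppose that the problem has been solved on $(0,t_1)$, with solution $w$. Extend $(g(\p_t)-L_0)w$ by zero for $t>t_1$ and invert $g(\p_t)-L_0$. This gives an extension $\tilde w\in\HH(t_1+\delta)$ of $w$ with controlled norm. Since $F-P\tilde w$ vanishes for $t<t_1$, we are reduced to the translated problem on an interval of length $\delta$. Finitely many steps prove the first claim.

Now let $F,DF\in L^2$, and put $w_h(t)=w(e^{-h}t)$ for $0<h<1$. We use the same notation for $F$ and for the coefficients of $A$, and we set $g^h(\lambda)=g(e^{-h}\lambda)$. Then
$$
P(w_h-w)=F_h-F+\big((g^h-g)(\p_t)w\big)_h+(A-A_h)w_h.
$$
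As $|g^h-g|\le Ch|g|$, the right hand side is $O(h)$ in $L^2$. So $(w_h-w)/h$ is bounded in $\HH(T')$, and $Dw\in\HH(T')$. The higher derivatives, and the estimate, follow by induction from (\ref{comm}).
\end{Demo}

We now define the weight. There is $\psi\in\mathcal C^\infty(\overline\Omega)$ such that
\begin{equation}\label{psi}
\psi>0\ \textrm{ in }\Omega,\qquad \psi=0\ \textrm{ on }\p\Omega\setminus S,\qquad \nabla\psi\ne0\ \textrm{ on }\overline\Omega\setminus\omega.
\end{equation}
For $\omega\ne\emptyset$ this is the lemma of Fursikov and Imanuvilov \cite[Lemma 1.1]{FI}, which even gives $\psi=0$ on all of $\p\Omega$ (see also \cite[Lemma 2.68]{Co}). For $\omega=\emptyset$, we enlarge $\Omega$ across a piece of $S$ and apply that lemma with a ball lying outside $\overline\Omega$. On $\p\Omega\setminus S$, the vector $\nabla\psi$ is a nonpositive multiple of $\nu$.

Put $\phi=e^{\gamma\psi}\ge1$, where $\gamma$ will be fixed in Lemma \ref{L-ell}. Choose $\max\Theta<T_1<T_2<T$, and set
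\begin{equation}\label{weight}
\varphi(x,t)=\phi(x)-K(t-T_1)_+^2,
\end{equation}
with $K$ so large that $\varphi\le-1$ for $t\ge T_2$. We write $\norm{w}_s=\norm{e^{s\varphi}w}_{L^2(Q)}$ and
$$
[w]_s^2=s^3\norm{w}_s^2+s\norm{\nabla w}_s^2+s^{-1}\norm{\nabla^2w}_s^2+s^{-1}\norm{g(\p_t)w}_s^2,
$$
$$
\BB_s(w)^2=s^3\norm{e^{s\varphi}w}^2_{L^2(\omega\times(0,T))}+s\norm{e^{s\varphi}\p_\nu w}^2_{L^2(S\times(0,T))}.
$$
The main result of this section is as follows.

\begin{Theo}\label{T-Carl}
Assume (\ref{coef}). There are $C>0$ and $s_0\ge1$ such that
$$
[w]_s\le C\big(\norm{Pw}_s+\BB_s(w)+\norm{w}_{\HH}\big),\qquad w\in\HH,\ s\ge s_0.
$$
\end{Theo}

\subsection{An elliptic estimate with a complex parameter}
For functions of $x$ alone we set
$$
e_s(w)=\int_\Omega e^{2s\phi}\big(s^3|w|^2+s|\nabla w|^2+s^{-1}|\nabla^2w|^2\big)dx,
$$
$$
b_s(w)=s^3\int_\omega e^{2s\phi}|w|^2dx+s\int_Se^{2s\phi}|\p_\nu w|^2dS.
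$$
The following computation is the classical one of \cite{FI}. What matters here is the uniformity in $z$.

\begin{Lemm}\label{L-ell}
There are $\gamma\ge1$ and $C>0$ such that
$$
e_s(w)\le C\norm{e^{s\phi}(z-L_\tau)w}^2_{L^2(\Omega)}+Cb_s(w)
$$
for all $s\ge\gamma$, $z\in\mathcal Z$, $\tau\in[0,T]$ and $w\in H^2\cap H^1_0(\Omega)$.
\end{Lemm}
\begin{Demo}{}
Write $L=L_\tau$ and $a=a(\cdot,\tau)$, and put
$$
v=e^{s\phi}w,\qquad \sigma=s\gamma\phi,\qquad X=\sigma a\nabla\psi,\qquad p=a\nabla\psi\cdot\nabla\psi.
$$
We have $\nabla\sigma=\gamma\sigma\nabla\psi$ and $\sigma\ge\gamma^2$. Until $\gamma$ is fixed, the constants do not depend on it. Then $F:=e^{s\phi}(z-L)w=P_1v+P_2v$, where
$$
P_1=-L-\sigma^2p+\re z,\qquad P_2=2X\cdot\nabla+\dive X+i\im z.
$$
The number $z$ does not contribute to $\re(P_1v,P_2v)$, because $(P_1v,v)$ is real and $(P_2v,v)$ is imaginary. Integrating by parts, we find
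\begin{align*}
2\re(P_1v,P_2v)={}&2\int_\Omega X\cdot\nabla(\sigma^2p)\,|v|^2+4\re\int_\Omega\sum_{i,j,k}a_{ij}\,\p_jv\,\p_iX_k\,\p_k\bar v\\
&-2\int_\Omega(X\cdot\nabla a)\nabla v\cdot\nabla\bar v+2\re\int_\Omega\bar v\,a\nabla v\cdot\nabla\dive X\\
&-2\int_{\p\Omega}(X\cdot\nu)(a\nu\cdot\nu)|\p_\nu v|^2.
\end{align*}
Here $X\cdot\nabla(\sigma^2p)=2\gamma\sigma^3p^2+O(\sigma^3)$. The sum in the second integral equals $\gamma\sigma|a\nabla\psi\cdot\nabla v|^2+O(\sigma|\nabla v|^2)$. Further, $|\nabla\dive X|\le C\gamma^2\sigma\le C\sigma^2$, and $X\cdot\nu\le0$ on $\p\Omega\setminus S$. Since $2\re(P_1v,P_2v)\le\norm F^2$, we obtain
\begin{equation}\label{ell1}
4\gamma\int_\Omega\sigma^3p^2|v|^2\le\norm F^2+C\int_\Omega\big(\sigma^3|v|^2+\sigma|\nabla v|^2\big)+C\int_S\sigma|\p_\nu v|^2.
\end{equation}

Let $\vartheta=\frac12\arg z$, with $\vartheta=0$ if $z=0$. Then $\cos\vartheta\ge c_\alpha$ and $\re(e^{-i\vartheta}z)\ge0$. Taking the real part of $e^{-i\vartheta}(F,\sigma v)$, we get
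$$
c_\alpha\int_\Omega\sigma\,a\nabla v\cdot\nabla\bar v\le\int_\Omega\sigma|F||v|+C\int_\Omega\big(\sigma^3|v|^2+\sigma^2|v||\nabla v|\big),
$$
and hence
\begin{equation}\label{ell2}
\int_\Omega\sigma|\nabla v|^2\le C\norm F^2+C\int_\Omega\sigma^3|v|^2.
\end{equation}
By (\ref{psi}), $p$ is bounded from below on $\overline\Omega\setminus\omega$. We insert (\ref{ell2}) in (\ref{ell1}) and fix $\gamma$ large enough to absorb $C\int\sigma^3|v|^2$. This gives
$$
s^3\norm v^2+s\norm{\nabla v}^2\le C\norm F^2+Cb_s(w).
$$
Finally, $y\le C|y+z|$ for $y\ge0$ and $z\in\mathcal Z$. So the spectral theorem and elliptic regularity yield
$$
\norm v_{H^2(\Omega)}\le C\norm{(z-L)v}\le C\big(\norm F+s^2\norm v+s\norm{\nabla v}\big).
$$
The result follows by substituting $w=e^{-s\phi}v$.
\end{Demo}

\subsection{Localization in time}
We shall apply Lemma \ref{L-ell} on short time intervals. This requires a description of the commutator of $g(\p_t)$ with a cut-off function. Fix a real $\chi\in\mathcal C_0^\infty(-1,1)$ such that $\sum_{j\in\mathbb Z}\chi(t-j)^2=1$. For $0<\ell\le1$, put
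$$
t_j=j\ell,\qquad \chi_j(t)=\chi\big((t-t_j)/\ell\big),\qquad I_j=[t_j-\ell,t_j+\ell].
$$

\begin{Lemm}\label{L-comm}
There is a function $k_\ell\ge0$ with $\norm{k_\ell}_{L^1(0,\infty)}\le C\ell^{-\alpha}$ such that, for every smooth $w$ vanishing for $t<0$,
$$
[g(\p_t),\chi_j]w(t)=\chi_j'(t)\,g_\flat(\p_t)w(t)+\int_0^\infty\rho_j(t,h)w(t-h)\,dh,
$$
where $|\rho_j(t,h)|\le k_\ell(h)\big(\mathbf 1_{I_j}(t)+\mathbf 1_{I_j}(t-h)\big)$.
\end{Lemm}
\begin{Demo}{}
We use Marchaud's formulas
$$
\p_t^\beta w(t)=\frac1{\Gamma(-\beta)}\int_0^\infty\frac{w(t-h)-w(t)}{h^{1+\beta}}\,dh,\qquad 0<\beta<1,
$$
$$
\p_t^\beta w(t)=\frac1{\Gamma(-\beta)}\int_0^\infty\frac{w(t-h)-w(t)+hw'(t)}{h^{1+\beta}}\,dh,\qquad 1<\beta<2.
$$
For $\beta<1$, they show that $[\p_t^\beta,\chi_j]$ has the kernel
$$
\frac{\chi_j(t-h)-\chi_j(t)}{\Gamma(-\beta)h^{1+\beta}}.
$$
It is bounded by $C|\Gamma(-\beta)|^{-1}h^{-1-\beta}\min(1,h/\ell)$, whose integral in $h$ is $C\ell^{-\beta}/\Gamma(2-\beta)$.

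For $\beta=1$ the commutator is $\chi_j'$. For $\beta>1$, it is the sum of $\beta\chi_j'\p_t^{\beta-1}$ and of the operator with kernel
$$
\frac{\chi_j(t-h)-\chi_j(t)+h\chi_j'(t)}{\Gamma(-\beta)h^{1+\beta}}.
$$
This kernel is bounded by $C\,\Gamma(-\beta)^{-1}h^{-1-\beta}\min(h^2/\ell^2,h/\ell)$, whose integral is $C\beta\ell^{-\beta}/\Gamma(3-\beta)$.

Both kernels vanish unless $t\in I_j$ or $t-h\in I_j$, and both integrals are at most $C\ell^{-\alpha}$, uniformly in $\beta$. It remains to integrate with respect to $\mu$.
\end{Demo}

\begin{Demo}{ of Theorem \ref{T-Carl}}
We convolve $w$ in time with a mollifier supported in $(0,\epsilon)$. This commutes with $g(\p_t)$ and converges in $\HH$ as $\epsilon\to0$. So we may assume that $w$ is smooth in $t\in(-\infty,T)$ and vanishes for $t<0$.

Choose $\ell=s^{-1/\alpha}$, and consider the indices $j\ge0$ such that $t_j+\ell<T$. For large $s$, the corresponding $\chi_j^2$ sum to $1$ on $[0,T_2]$. Write $e^{s\varphi}=m(t)e^{s\phi}$, and set
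$$
m_j(t)=m(t_j)e^{-\gamma_j(t-t_j)},\qquad \gamma_j=2sK(t_j-T_1)_+\ge0.
$$
Both $m$ and $m_j$ are nonincreasing, and $\log m_j$ is the tangent to $\log m$ at $t_j$. Since $\alpha<2$, we have $s\ell^2\to0$. Thus, for large $s$,
\begin{equation}\label{tangent}
m\le m_j\le e^{sK\ell^2}m\le2m\quad\textrm{on }I_j.
\end{equation}

Take the Laplace transform of $\chi_jw$ on the line $\re\lambda=\gamma_j$, apply Lemma \ref{L-ell} with $z=g(\lambda)\in\mathcal Z$ and $\tau=t_j$, and integrate in $\im\lambda$. By Plancherel's theorem,
\begin{equation}\label{window}
\int_\R m_j^2\chi_j^2e_s(w)\,dt\le C\int_\R m_j^2\norm{e^{s\phi}F_j}^2_{L^2(\Omega)}dt+C\int_\R m_j^2\chi_j^2b_s(w)\,dt,
\end{equation}
where
$$
F_j=(g(\p_t)-L_{t_j})(\chi_jw)=\chi_jPw-\chi_j(A+L_{t_j})w+\chi_j'g_\flat(\p_t)w+\mathcal R_jw,
$$
and $\mathcal R_j$ is the integral operator in Lemma \ref{L-comm}. We estimate the last three terms.

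On $I_j$ we have $|(A+L_{t_j})w|\le C(\ell|\nabla^2w|+|\nabla w|+|w|)$, by (\ref{coef}). Next, $|\chi_j'|\le C\ell^{-1}\mathbf 1_{I_j}$. Lemma \ref{L-causal}, applied with the symbol $g_\flat/(g+s^2)$ and $E=L^2(\Omega,e^{2s\phi}dx)$, and (\ref{symb}) give
$$
\norm{g_\flat(\p_t)w}_s\le Cs^{-2/\alpha}\big(\norm{g(\p_t)w}_s+s^2\norm w_s\big)\le Cs^{1/2-2/\alpha}[w]_s.
$$
For the memory term, we claim that $m_j(t)\le2m(t-h)$ whenever $h>0$ and $\rho_j(t,h)\ne0$. Indeed, if $t\in I_j$, then $m_j(t)\le2m(t)\le2m(t-h)$. If $t-h\in I_j$, then $m_j(t)\le m_j(t-h)\le2m(t-h)$. Put $Y(t)=m(t)\norm{e^{s\phi}w(t)}_{L^2(\Omega)}$ on $(0,T)$, and $Y=0$ elsewhere. It follows that
$$
m_j\norm{e^{s\phi}\mathcal R_jw}_{L^2(\Omega)}\le2\,\mathbf 1_{I_j}\,(k_\ell*Y)+2\,k_\ell*(\mathbf 1_{I_j}Y).
$$
The intervals $I_j$ have bounded overlap, so Young's inequality yields
$$
\sum_j\int_\R m_j^2\norm{e^{s\phi}\mathcal R_jw}^2_{L^2(\Omega)}dt\le C\ell^{-2\alpha}\norm w_s^2\le Cs^{-1}[w]_s^2.
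$$

We now sum (\ref{window}) over $j$. Using (\ref{tangent}), $\ell=s^{-1/\alpha}$ and $\alpha>1$, we obtain
$$
\int_0^{T_2}m^2e_s(w)\,dt\le C\big(\norm{Pw}_s^2+\BB_s(w)^2\big)+Cs^{1-2/\alpha}[w]_s^2.
$$
The integral of $m^2e_s(w)$ over $(T_2,T)$ is at most $Cs^3e^{-2s}\norm w_\HH^2$. Moreover, $g(\p_t)w=Pw-Aw$ gives
$$
s^{-1}\norm{g(\p_t)w}_s^2\le C\norm{Pw}_s^2+C\int_0^Tm^2e_s(w)\,dt.
$$
Altogether,
$$
[w]_s^2\le C\big(\norm{Pw}_s^2+\BB_s(w)^2+\norm w_\HH^2\big)+Cs^{1-2/\alpha}[w]_s^2.
$$
As $\alpha<2$, the last term is absorbed for large $s$.
\end{Demo}

\section{Inverse problem}
The proofs of the main results have three steps. We first differentiate the equation three times and apply Theorem \ref{T-Carl} to each derivative. We then bound $g(\p_t)u$ at the times $\theta\in\Theta$, and read $f$ off the equation at these times. This gives the weighted estimate of Lemma \ref{L-key}, from which the three theorems are derived in \S\ref{sec-end}.

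\subsection{The differentiated problem}
In view of Theorem \ref{T2}, we allow an additional source. In this subsection and the next one, $f\in L^2(\Omega)$, and $u\in\HH$ solves
\begin{equation}\label{eqH}
Pu=Rf+H,\qquad D^kH\in L^2(Q),\quad k\le4.
\end{equation}
By Lemma \ref{L-direct} and (\ref{R1}), we have $D^ku\in\HH$ for $k\le4$. Set
$$
Z_s=\norm{e^{s\phi}f}_{L^2(\Omega)}+\sum_{k\le3}\Big(\norm{e^{s\phi}D^kH}_{L^2(Q)}+\BB_s(D^ku)\Big).
$$

\begin{Lemm}\label{L-diff}
For $s\ge s_0$ and $0\le k\le3$, we have $[D^ku]_s\le Cs^{k/2}Z_s$.
\end{Lemm}
\begin{Demo}{}
Since $\phi\ge1$, Lemma \ref{L-direct} gives $\norm{D^ku}_\HH\le CZ_s$. Since $\varphi\le\phi$, condition (\ref{R1}) gives $\norm{D^k(Rf+H)}_s\le CZ_s$. By (\ref{coef}), (\ref{symb}) and Lemma \ref{L-causal},
$$
\norm{g_i(\p_t)w}_s+\norm{A_iw}_s\le Cs^{1/2}[w]_s,\qquad w\in\HH,\ i\le3.
$$
Therefore (\ref{comm}) and Theorem \ref{T-Carl} yield
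$$
[D^ku]_s\le CZ_s+Cs^{1/2}\sum_{j<k}[D^ju]_s,
$$
and the claim follows by induction on $k$.
\end{Demo}

\subsection{Preliminary estimates}
We need a trace inequality for the time operator.

\begin{Lemm}\label{L-trace}
Let $E$ be a Hilbert space, and let $D^kv\in L^2(0,T_1;E)$ for $k\le3$. Then $g(\p_t)v$ is continuous on $(0,T_1)$, and for $\theta\in\Theta$,
$$
\norm{g(\p_t)v(\theta)}_E^2\le C\Big(\sum_{k\le2}\norm{D^kv}_{L^2(0,T_1;E)}\Big)\Big(\sum_{k\le3}\norm{D^kv}_{L^2(0,T_1;E)}\Big).
$$
\end{Lemm}
\begin{Demo}{}
Let $\eta$ be smooth, equal to $0$ for $t\le\theta/2$ and to $1$ for $t\ge3\theta/4$. For $0<\beta\le\alpha$ we have
$$
\p_t^\beta v(\theta)=\int_0^\theta\frac{(\theta-t)^{1-\beta}}{\Gamma(2-\beta)}(\eta v)''(t)\,dt+\int_0^{3\theta/4}\frac{(\theta-t)^{-1-\beta}}{\Gamma(-\beta)}(1-\eta(t))v(t)\,dt.
$$
The same formula holds at nearby times, and it can be used around any point of $(0,T_1)$, which gives the continuity. With $J=[\theta/2,T_1]$, the right hand side is bounded by $C(\norm v_{\mathcal C^2(J;E)}+\norm v_{L^2(0,T_1;E)})$, uniformly in $\beta$. We integrate with respect to $\mu$ and use
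$$
\norm v^2_{\mathcal C^2(J;E)}\le C\norm v_{H^2(J;E)}\norm v_{H^3(J;E)}.
$$
\end{Demo}

We can now estimate $f$.

\begin{Lemm}\label{L-key}
There are $C$, $C_1>0$ and $s_1\ge s_0$ such that every solution $u\in\HH$ of (\ref{eqH}) satisfies, for $s\ge s_1$,
$$
\norm{e^{s\phi}f}_{L^2(\Omega)}\le C\sum_{k\le3}\norm{e^{s\phi}D^kH}_{L^2(Q)}+Ce^{C_1s}\MM(u)^{1/4}\NN(u)^{3/4}.
$$
\end{Lemm}
\begin{Demo}{}
For $t\le T_1$ we have $\varphi=\phi$. So Lemma \ref{L-diff} shows that $v=e^{s\phi}u$ obeys
$$
\norm{D^kv}_{L^2(0,T_1;L^2(\Omega))}\le Cs^{(k-3)/2}Z_s,\qquad 0\le k\le3.
$$
Since $\phi$ does not depend on $t$, Lemma \ref{L-trace} gives
\begin{equation}\label{gain}
\norm{e^{s\phi}g(\p_t)u(\cdot,\theta)}_{L^2(\Omega)}\le Cs^{-1/4}Z_s,\qquad\theta\in\Theta.
\end{equation}
All the terms of (\ref{eqH}) are continuous on $(0,T_1)$ with values in $L^2(\Omega)$. Hence
$$
R(\cdot,\theta)f=g(\p_t)u(\cdot,\theta)+Au(\cdot,\theta)-H(\cdot,\theta).
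$$
From (\ref{R2}) and (\ref{gain}) we deduce that
$$
r\norm{e^{s\phi}f}_{L^2(\Omega)}\le Cs^{-1/4}Z_s+Ce^{s\max\phi}\MM(u)+C\sum_{k\le1}\norm{e^{s\phi}D^kH}_{L^2(Q)}.
$$
For large $s$, the contribution of $f$ to $s^{-1/4}Z_s$ is absorbed by the left hand side.

It remains to bound $\BB_s(D^ku)$ for $k\le3$. Let $v=(u|_\omega,\p_\nu u|_S)$, regarded as a function of $t$ with values in $L^2(\omega)\times L^2(S)$. The map $v\mapsto e^{\tau/2}v(e^\tau)$ is an isometry from $L^2(0,T)$ onto $L^2(-\infty,\log T)$, and it transforms $D$ into $\p_\tau-\frac12$. Sobolev interpolation on this half-line gives
$$
\sum_{k\le3}\norm{D^kv}\le C\norm v^{1/4}\Big(\sum_{k\le4}\norm{D^kv}\Big)^{3/4}\le C\MM(u)^{1/4}\NN(u)^{3/4}.
$$
As also $\MM(u)\le C\MM(u)^{1/4}\NN(u)^{3/4}$, the lemma follows with $C_1=1+\max\phi$.
\end{Demo}

\subsection{Completion of the proofs of the main results}\label{sec-end}
\begin{Demo}{ of Theorem \ref{T1}}
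By Lemma \ref{L-direct} and (\ref{R1}), we have $\MM(u)\le C\NN(u)\le C\norm f_{L^2(\Omega)}$. This is the first inequality. Lemma \ref{L-key}, with $H=0$ and $s=s_1$, then gives
$$
\norm f_{L^2(\Omega)}\le C\MM(u)^{1/4}\norm f_{L^2(\Omega)}^{3/4},
$$
which is the second one.
\end{Demo}

\begin{Demo}{ of Theorem \ref{T2}}
Choose $\epsilon>0$ such that $\psi\ge2\epsilon$ on $\Omega'$. Let $\zeta\in\mathcal C^\infty(\overline\Omega)$ be equal to $0$ where $\psi\le\epsilon/2$, and to $1$ where $\psi\ge\epsilon$. By (\ref{psi}) and the boundary condition on $S$, we have $\zeta u\in\HH$. Moreover,
$$
P(\zeta u)=R\,\zeta f+H,\qquad H=[A,\zeta]u.
$$
The function $H$ is supported in $\{\psi\le\epsilon\}$, and $\norm{D^kH}_{L^2(Q)}\le C\NN(u)$ for $k\le4$. Also, $\MM(\zeta u)\le C\MM(u)$ and $\NN(\zeta u)\le C\NN(u)$. Put $\delta=e^{2\gamma\epsilon}-e^{\gamma\epsilon}>0$. Lemma \ref{L-key} yields
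$$
\norm f_{L^2(\Omega')}\le Ce^{-\delta s}\NN(u)+Ce^{C_1s}\MM(u)^{1/4}\NN(u)^{3/4},\qquad s\ge s_1.
$$
If $\MM(u)=0$, we let $s\to\infty$. Otherwise we take
$$
s=s_1+\frac1{4(C_1+\delta)}\log\Big(1+\frac{\NN(u)}{\MM(u)}\Big).
$$
Since $\MM(u)\le C\NN(u)$, this proves the theorem with $\kappa=\delta/(4(C_1+\delta))$.
\end{Demo}

\begin{Demo}{ of Theorem \ref{T3}}
The function $w=U_{q_2}-V$ solves $(P+q_2)w=F$, where $F=-(A+q_2)V$. The functions $D^kF$, $k\le4$, are bounded in $L^\infty(0,T;L^2(\Omega))$. Since $H^2(\Omega)\subset L^\infty(\Omega)$ for $d\le3$, Lemma \ref{L-direct} shows that $R=U_{q_2}$ obeys (\ref{R1}), with a constant independent of $q_2$. Now $u=U_{q_1}-U_{q_2}\in\HH$ solves
$$
(P+q_1)u=U_{q_2}\,(q_2-q_1),
$$
so the stability estimate follows from Theorem \ref{T1}.

For the last claim, we apply Lemma \ref{L-direct} with $T'=\theta$, and get
$$
\norm w_{\HH(\theta)}+\norm{Dw}_{\HH(\theta)}\le C\theta^{1/2}.
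$$
For any Hilbert space $E$, the one-dimensional Sobolev inequality and scaling give
$$
\theta^{1/2}\norm{w(\theta)}_E\le C\big(\norm w_{L^2(0,\theta;E)}+\norm{Dw}_{L^2(0,\theta;E)}\big).
$$
Together with (\ref{small}), this shows that $\norm{w(\theta)}_{H^2(\Omega)}\le C$ and $\norm{w(\theta)}_{L^2(\Omega)}\le C\varepsilon(\theta)$. By the Gagliardo--Nirenberg inequality,
$$
\norm{U_{q_2}(\cdot,\theta)-V}_{L^\infty(\Omega)}\le C\varepsilon(\theta)^{1-d/4}.
$$
The right hand side is at most $r$ for small $\theta$, uniformly in $q_2$.
\end{Demo}

\end{document}
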